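\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\title{Sharp estimates for the expected number of\\ prescribed components of random real hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gayet and Welschinger proved that every closed hypersurface $\Sigma$ of $\R^n$ occurs with positive density in random real hypersurfaces of large degree. Their constant is doubly exponentially small in $n$. We give a new constant for every $\Sigma$ and show that its exponential order is optimal for all products of two spheres: for $1\leq i\leq (n-1)/2$, the best constant for $S^i\times S^{n-1-i}$ is $\exp(-\Theta(n^2+in^{3/2}+i^3))$. When $i=o(n^{3/4})$, we obtain the exact asymptotics of its logarithm. The upper estimates hold simultaneously for all hypersurfaces with homology in degree $i$.
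\end{abstract}

\section{Introduction}

How often does a given manifold appear among the components of a random real hypersurface? D.~Gayet and J.-Y.~Welschinger found how the answer grows with the degree, see \cite{GW14}, \cite{GW16}. Our purpose is to find how it depends on the dimension and on the homology of the manifold.

We keep the framework of \cite{GW14}. Let $X$ be a smooth real projective manifold of dimension $n$ with non-empty real locus $\R X$, and let $(L,h)$ be a real holomorphic Hermitian line bundle of positive curvature over $X$. The curvature form defines a K\"ahler metric, for which $\R X$ has volume $\Vol_h(\R X)$. Integration over $X$ gives an $L^2$-product on the space $\R H^0(X,L^d)$ of real holomorphic sections, hence a Gaussian measure. We write $\R C_\si$ for the real vanishing locus of a random section $\si$, and $E$ for the expectation.

Let $\Sigma$ be a closed hypersurface of $\R^n$, possibly disconnected. Let $N_\Sigma(\si)$ be the largest number of disjoint open sets $U'\subset\R X$, each containing some $\Sigma'\subset \R C_\si$ with $(U',\Sigma')$ diffeomorphic to $(\R^n,\Sigma)$. We set
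$$\nu_\Sigma=\liminf_{d\to\infty}\frac{E(N_\Sigma)}{\sqrt d^n\,\Vol_h(\R X)}.$$
The basic examples are the products of spheres
$$\Sigma_{i,n}=\big\{(y,z)\in\R^{i+1}\times\R^{n-1-i}\ \big|\ (|y|^2-1)^2+|z|^2=\tfrac12\big\}\simeq S^i\times S^{n-1-i}.$$

\begin{Theorem}[Gayet and Welschinger \cite{GW14}]\label{theoGW}
There is an explicit constant $c_\Sigma>0$, depending only on $\Sigma$, such that $\nu_\Sigma\geq c_\Sigma$. For products of two spheres, $c_\Sigma\geq\exp(-2e^{70n})$.
\end{Theorem}

Thus $\nu_\Sigma$ is the best constant in Theorem \ref{theoGW}. None of our estimates of it depends on $(X,L,h)$.

We begin with a new constant for every $\Sigma$. Call a smooth function $Q$ \emph{$\delta$-transversal} on a bounded open set $U$ if $|Q|\geq\delta$ on $\partial U$ and $\max(|Q|,|dQ|)\geq\delta$ on $U$. For a polynomial $P=\sum a_\alpha x^\alpha$, set $\|P\|^2=\sum \alpha!\,a_\alpha^2$. Let $B(R)$ be the open ball of radius $R$ centered at the origin of $\R^n$.

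\begin{Theorem}\label{theoA}
Let $P$ be a real polynomial on $\R^n$, let $A\in GL_n(\R)$ have operator norm $R$, and let $U\subset B(1)$ be open. Assume that $P\circ A$ is $\delta$-transversal on $U$ and that its vanishing locus in $U$ contains a hypersurface isotopic to $\Sigma$. Then
$$\nu_\Sigma\geq\frac{\sqrt\pi^n}{2^{n+1}\Vol(B(R))}\exp\Big(-C(1+R)^6e^{R^2}\big(1+\|A\|_{HS}^2\big)\frac{\|P\|^2}{\delta^2}\Big),$$
where $C$ is a universal constant.
\end{Theorem}

Every $\Sigma$ admits such data, with $A$ a homothety, by polynomial approximation as in \cite{GW14}. The exponent in $c_\Sigma$ has a similar shape, but contains a factor $\inf_{s>0}(1+R/s)^{2n}e^{\pi(R+s)^2}$ with $R\geq1$, which is at least $\exp(cn^{2/3})$. In Theorem \ref{theoA} the factor which carries the dimension is $1+\|A\|^2_{HS}\leq1+nR^2$.

Our main results say how far such an estimate can go. Let $\mathcal H_n$ be the set of diffeomorphism classes of closed connected hypersurfaces of $\R^n$, and let $N_{[\Sigma]}(\si)$ be the number of components of $\R C_\si$ diffeomorphic to $\Sigma$. With Betti numbers over any fixed field, we set
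$$\B_{i,n}=\sum_{[\Sigma]\in\mathcal H_n}b_i(\Sigma)\,\limsup_{d\to\infty}\frac{E(N_{[\Sigma]})}{\sqrt d^n\,\Vol_h(\R X)}.$$
Then $\nu_\Sigma\leq\B_{i,n}$ for every $\Sigma$ with $b_i(\Sigma)\neq0$. Moreover $\B_{i,n}$ dominates the sum $\sum c_\Sigma b_i(\Sigma)$ used in \cite{GW14} to estimate $E(b_i)$, whatever improvement is made to the constants $c_\Sigma$. By Poincar\'e duality we may assume that $i\leq(n-1)/2$.

\begin{Theorem}\label{theoB}
There are universal constants $c,C>0$ such that for every $n\geq 3$ and every $1\leq i\leq(n-1)/2$,
$$e^{-C(n^2+in^{3/2}+i^3)}\ \leq\ \nu_{\Sigma_{i,n}}\ \leq\ \B_{i,n}\ \leq\ Ce^{-c(n^2+in^{3/2}+i^3)}.$$
\end{Theorem}

There are thus two transitions, at $i\approx\sqrt n$ and at $i\approx n^{3/4}$. Below the second one we determine the exact rate. For a probability measure $\mu$ on $\R$, set
$$I(\mu)=\frac14\int x^2d\mu-\frac12\iint\log|x-x'|\,d\mu(x)d\mu(x')-\frac38,$$
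with $I(\mu)=+\infty$ if the second moment is infinite. For $\mu$ carried by $[0,+\infty[$ and $\tau\geq0$, set
$$\varphi(\mu)=\sup_{a>0}\Big\{\int\log\Big(1+\frac ax\Big)d\mu-\frac{a^2}4\Big\},\qquad
J(\tau)=\inf_{\mu([0,+\infty[)=1}\Big\{I(\mu)+\frac{\tau^2}{4}\varphi(\mu)\Big\},$$
where the last term is omitted when $\tau=0$. The value $J(0)=\frac14\log3$ was computed by D.~Dean and S.~Majumdar \cite{DM}. For $\tau>0$ we have $J(\tau)>J(0)$, because the infimum is attained and $\varphi>0$.

\begin{Theorem}\label{theoC}
Let $n\to\infty$ and $1\leq i=o(n^{3/4})$. Then $-\log\nu_{\Sigma_{i,n}}$ and $-\log\B_{i,n}$ are both equivalent to
$$\begin{cases}
\frac14(\log 3)\,n^2&\text{if } i/\sqrt n\to0,\\[1mm]
J(\tau_0)\,n^2&\text{if } i/\sqrt n\to\tau_0\in\,]0,+\infty[,\\[1mm]
\frac12\, i\,n^{3/2}&\text{if } i/\sqrt n\to+\infty.
\end{cases}$$
\end{Theorem}

The first of these rates is shared by the thickenings of any fixed shape.

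\begin{Theorem}\label{theoD}
Let $P$ be a fixed polynomial on $\R^k$, positive on the sphere of radius $R_0$, whose vanishing locus inside this sphere is regular and non-empty. Set $\Sigma_{P,n}=\{(y,z)\in\R^k\times\R^{n-k}\mid |y|<R_0,\ P(y)+|z|^2=0\}$. Then $\nu_{\Sigma_{P,n}}=3^{-n^2/4+o(n^2)}$ as $n\to\infty$.
\end{Theorem}

When $i$ is of order $n^{3/4}$ or larger, Theorem \ref{theoB} gives the order $i^3$ of the logarithm, but we do not determine its leading constant.

Let us recall the related results. The barrier method behind Theorems \ref{theoGW} and \ref{theoA} is due to F.~Nazarov and M.~Sodin \cite{NS09}. Gayet and Welschinger extended Theorem \ref{theoGW} to higher codimensions in \cite{GW15}, where products of spheres yield the constant $\exp(-e^{84+6n})$. We know of no published bound for these manifolds which is better than doubly exponential. Limit laws were obtained by Nazarov and Sodin \cite{NS16} for the number of components, by P.~Sarnak and I.~Wigman \cite{SW} for their topological types, and by Wigman \cite{Wi} for the Betti numbers of the components of bounded size. These laws do not give the values of the limits. A.~Lerario and M.~Stecconi \cite{LS} deduce qualitative versions of Theorem \ref{theoGW} from the local scaling limit, while T.~Bayraktar and A.~U.~\"O.~Ki\c{s}isel \cite{BK} treat plane curves with nests of growing depth. From above, the Morse-theoretic estimate of \cite{GW16} gives $\nu_\Sigma\leq e^{-cn^2}$ for large $n$, but does not see the terms $in^{3/2}$ and $i^3$.

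The three terms of Theorem \ref{theoB} have the following origin. A component with homology in degree $i$ encloses a critical point with $i$ descending directions $y$. Making the other directions $z$ convex, with Hessian $b\geq\sqrt n$, costs about $nb^2$ in the exponent. The random terms of type $y^2z$ then act like a quartic term of size $-\frac nb|y|^4$, and the random terms in $y$ alone have size $\sqrt i$. Compensating both by a positive multiple of $|y|^4$ costs about $i^2(n/b+\sqrt i)^2$, and one optimizes in $b$.

The main work is to prove that there is no cheaper way. We show that a bounded nodal domain yields either many mutually orthogonal points where the Hessian is almost non-negative, or an inequality along every parabola of a large family issued from the critical point. The use of Hessians at orthogonal points is inspired by the work of E.~Subag \cite{Su} and of B.~Huang and M.~Sellke \cite{HS} on spherical spin glasses.

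Section \ref{secBF} reduces the problem to the Bargmann--Fock field. Section \ref{secLow} contains the lower estimates. Section \ref{secUp} contains the upper ones and ends with the proofs of Theorems \ref{theoB}, \ref{theoC} and \ref{theoD}.

\section{The Bargmann--Fock field}\label{secBF}

We first collect the Gaussian tools we need, and then bound $\nu_\Sigma$ and $\B_{i,n}$ in terms of the scaling limit of random sections. The letters $c,C$ denote positive constants which do not depend on $n$ and may change from line to line.

\subsection{Gaussian tools}

Let $F(x)=\sum_\alpha\xi_\alpha x^\alpha/\sqrt{\alpha!}$, where $x\in\R^n$ and the $\xi_\alpha$ are independent standard Gaussian variables, called the coefficients of $F$. The covariance of $F$ is $e^{\langle x,x'\rangle}$, so that $f=e^{-|x|^2/2}F$ is stationary. The Cameron--Martin norm of $F$ is the norm $\|\cdot\|$ of the introduction, and it is $O(n)$-invariant. Besides the Sudakov--Fernique inequality, we use the following classical facts, see \cite{Bo}.
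\begin{itemize}
\item[(G1)] If $|\Psi(F+G)-\Psi(F)|\leq s\|G\|$ for all $G$, then $\Pp(\pm(\Psi-E\Psi)\geq t)\leq e^{-t^2/2s^2}$.
\item[(G2)] If $\Pp(F\in\mathcal T)\geq\frac12$, then outside an event of probability at most $e^{-t^2/2}$ one can write $F=F'+G$ with $F'\in\mathcal T$ and $\|G\|\leq t$.
\item[(G3)] If $\mathcal T=-\mathcal T$, then $\Pp(F\in G+\mathcal T)\geq e^{-\|G\|^2/2}\,\Pp(F\in\mathcal T)$.
\end{itemize}

The matrix $H=\Hess F(0)$ is a GOE matrix, with density proportional to $e^{-\tr H^2/4}$. The eigenvalues of $H/\sqrt n$ have joint density
\begin{equation}\label{GOE}
Z_n^{-1}\prod_{j<l}|x_j-x_l|\,e^{-n\sum x_j^2/4},\qquad \log Z_n=-\tfrac38n^2+o(n^2).
\end{equation}
Their empirical measure $\mu_H$ satisfies a large deviation principle for the weak topology, with speed $n^2$ and good rate function $I$, see \cite{BAG}. The function $I$ vanishes only at the semicircle law on $[-2,2]$, which gives mass more than $\frac13$ to $]-\infty,-\frac12[$. Hence, for large $k$,
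\begin{equation}\label{semi}
\begin{array}{c}
\text{a GOE matrix of size $k$ or $k-1$ has at least $k/3$ eigenvalues}\\
\text{below $-\sqrt k/3$, with probability at least $1-e^{-ck^2}$.}
\end{array}
\end{equation}

Let $F_p$ be the homogeneous part of degree $p$ of $F$, and $|F_p|_\infty$ the maximum of $|F_p|$ on the unit sphere. By a theorem of Banach \cite{Ba}, this is also the norm of the associated symmetric $p$-linear form $\widehat F_p$. Given an orthogonal splitting $x=y+z$ of $\R^n$, we write $F=\sum F_{p,q}$, where
\begin{equation}\label{bihom}
F_{p,q}(y,z)=\binom{p+q}{q}\widehat F_{p+q}(y,\dots,y,z,\dots,z)
\end{equation}
has degree $p$ in $y$ and $q$ in $z$. The $F_{p,q}$ are independent, with covariances $\langle y,y'\rangle^p\langle z,z'\rangle^q/(p!\,q!)$.

\begin{Lemma}\label{lemsup}
For $p\geq1$, $E|F_p|_\infty\leq3\sqrt{pn/p!}$. For $K\geq1$, the sum $\sum_pK^p|F_p|_\infty$ has mean at most $Ce^{2K^2}\sqrt n$ and satisfies the hypothesis of {\rm(G1)} with $s=e^{K^2/2}$.
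\end{Lemma}

\begin{proof}
On the unit sphere, $E(F_p(x)-F_p(x'))^2\leq p|x-x'|^2/p!$. The Sudakov--Fernique inequality gives $E\sup F_p\leq\sqrt{pn/p!}$, and $E|F_p|_\infty\leq2E\sup F_p+1/\sqrt{p!}$. The other claims follow from the Cauchy--Schwarz inequality, since $|G_p|_\infty\leq\|G_p\|/\sqrt{p!}$.
\end{proof}

In particular, on $B(1)$ the derivatives of order at most three of $F$ and $f$ are bounded in operator norm by $C\sum2^p|F_p|_\infty$. This variable has mean $O(\sqrt n)$, and exceeds $n$ with probability at most $e^{-cn^2}$ for large $n$.

\subsection{From random sections to the Bargmann--Fock field}

Let $p_\Sigma(R)$ be the probability that $F^{-1}(0)\cap B(R)$ contains a closed hypersurface $\Sigma'$ with $(\R^n,\Sigma')$ diffeomorphic to $(\R^n,\Sigma)$. Let $\kappa_i$ be the expected number, per unit volume, of critical points of $f$ which have index at least $i$ and lie in a bounded component of $\{f<0\}$.

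\begin{Proposition}\label{transfer}
For every $\Sigma$ and $R>0$, $\nu_\Sigma\geq\sqrt\pi^n\,p_\Sigma(R)/(2^n\Vol(B(R)))$. For $n\geq3$ and $0\leq i\leq(n-1)/2$, $\B_{i,n}\leq4\sqrt\pi^n\kappa_i$.
\end{Proposition}

\begin{proof}
Near each $x\in\R X$, choose a real holomorphic chart isometric at $x$ and a real holomorphic frame $e$ of $L$ with $-\log h(e,e)=\pi|y|^2+O(|y|^3)$, uniformly in $x$, as in \cite{GW14}. Write $\si$ in the frame $e^d$ and in the variable $u=\sqrt{\pi d}\,y$, and normalize its variance at $0$ to be one. The covariance of the resulting function $F_{x,d}$ is the rescaled Bergman kernel. It converges to $e^{u\cdot\bar u'}$ locally uniformly on $\C^n\times\C^n$ and uniformly in $x$, see \cite{BSZ}, \cite{MM}. Therefore $F_{x_d,d}$ converges in law to $F$ in $C^2_{loc}(\R^n)$, for every sequence $(x_d)$.

Almost surely $0$ is a regular value of $F$, so the event defining $p_\Sigma(R)$ is $C^1$-open up to a null set. Its probability for $F_{x,d}$ is thus at least $p_\Sigma(R)-o(1)$, uniformly in $x$. Take a maximal $(2R+\ep)/\sqrt{\pi d}$-separated subset of $\R X$. It has at least $(1-o(1))\sqrt{\pi d}^n\Vol_h(\R X)/\Vol(B(2R+\ep))$ points, and the corresponding balls $\{|u|<R\}$ are disjoint for large $d$. The first claim follows as $\ep\to0$.

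For the second one, we use the integral-geometric argument of \cite{NS16}. Let $n_\Sigma(R)$ be the number of components of $f^{-1}(0)$ which lie in $B(R)$ and are diffeomorphic to $\Sigma$. Let $n'(R)$ be the number of critical points of $f_{|\partial B(R)}$. The number of components which meet $\partial B(R)$ is at most $n'(R)$, and $E(n'(R))=O(R^{n-1})$ for fixed $n$, by the Kac--Rice formula.

The same counts for $e^{-|u|^2/2}F_{x_d,d}$ converge in law to $n_\Sigma(R)$ and $n'(R)$. They also converge in mean. Indeed, they are dominated by numbers of critical points in $B(R)$ and on $\partial B(R)$. These converge in law and, by the Kac--Rice formula, in mean, so they are uniformly integrable.

A component of $\R C_\si$ meets the geodesic ball of center $x$ and radius $(R-1)/\sqrt{\pi d}$ for all $x$ in some ball of the same radius. Integrating over $x$, we get
$$\limsup_{d\to\infty}\frac{E(N_{[\Sigma]})}{\sqrt d^n\Vol_h(\R X)}\leq\sqrt\pi^n\,\liminf_{R\to\infty}\frac{E(n_\Sigma(R))}{\Vol(B(R))}.$$
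By Fatou's lemma it remains to show that $E(\sum_\Gamma b_i(\Gamma))\leq4\kappa_i\Vol(B(R))$, where $\Gamma$ runs over the components of $f^{-1}(0)$ contained in $B(R)$.

Let $K_\Gamma$ be the compact region bounded by $\Gamma$, and $D_\Gamma\subset K_\Gamma$ the nodal domain adjacent to $\Gamma$. The domains $D_\Gamma$ are distinct. By Mayer--Vietoris and Alexander duality, $b_i(\Gamma)\leq b_i(K_\Gamma)+b_{n-1-i}(K_\Gamma)$. The complement of $K_\Gamma$ is a component of the complement of $\overline{D_\Gamma}$, so Alexander duality also gives $b_j(K_\Gamma)\leq b_j(\overline{D_\Gamma})$ for every $j$. If $f<0$ on $D_\Gamma$, the Morse inequalities then bound $b_i(\Gamma)$ by twice the number of critical points of index at least $i$ in $D_\Gamma$. The positive domains contribute the same amount on average, since $-f$ has the law of $f$.
\end{proof}

\section{Lower estimates}\label{secLow}

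We first prove Theorem \ref{theoA} and apply it to products of spheres. We then refine the construction in order to reach the exact rates. Both steps use the following remark, compare \cite{GW14}. Let $Q$ be $\delta$-transversal on $U$ and let $g$ be smooth with $\max(|g|,|dg|)<\delta$ on $\overline U$. For $0\leq t\leq1$, the function $Q+tg$ has no zero on $\partial U$ and no singular zero in $U$. Hence the vanishing loci of $Q$ and $Q+g$ in $U$ are compact and isotopic.

\subsection{Barriers in ellipsoids}

\begin{proof}[Proof of Theorem \ref{theoA}]
For $|x|\leq R$ and unit vectors $u,v$, the variances of $\partial_uF(x)$ and $\partial_u\partial_vF(x)$ are at most $C(1+R)^4e^{R^2}$. Consider the processes $F(Ax)$ and $\partial_{Av}F(Ax)$, indexed by $|x|,|v|\leq1$. Their $L^2$-increments are therefore at most
$$C(1+R)^3e^{R^2/2}\big(|A(x-x')|+|A(v-v')|\big).$$
We compare them with $\langle g,Ax\rangle+\langle g',Av\rangle$, where $g,g'$ are independent standard Gaussian vectors. By the Sudakov--Fernique inequality, the seminorm $N(F)=\sup_{B(1)}\max(|F\circ A|,|d(F\circ A)|)$ has mean
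$$w\leq C(1+R)^3e^{R^2/2}(1+\|A\|_{HS}).$$
The symmetric set $\mathcal T=\{N\leq2w\}$ has probability at least $\frac12$. If $F\in\frac{3w}\delta P+\mathcal T$, the vanishing loci of $F\circ A$ and $P\circ A$ in $U$ are isotopic. Thus (G3) gives $p_\Sigma(R)\geq\frac12\exp(-9w^2\|P\|^2/2\delta^2)$, and Proposition \ref{transfer} concludes.
\end{proof}

\begin{Corollary}\label{lowB}
For $1\leq i\leq(n-1)/2$, $\nu_{\Sigma_{i,n}}\geq\exp(-C(n^2+in^{3/2}+i^3))$.
\end{Corollary}

\begin{proof}
Set $k=i+1$ and $\rho^2=\min(1,\sqrt n/k)$. On $\R^k\times\R^{n-k}$, take
$$P=(|y|^2-1)^2+\rho^{-2}|z|^2-\tfrac12,\qquad A(y,z)=(2y,2\rho z).$$
Then $R=2$, and $P\circ A$ is a fixed function of $(|y|,|z|)$, which is $\delta$-transversal on $B(1)$ for a universal $\delta$. Since $\||y|^2\|^2=2k$ and $\||y|^4\|^2=8k(k+2)$,
$$(1+\|A\|^2_{HS})\|P\|^2\leq C(k+n\rho^2)(k^2+n\rho^{-4})\leq C(n^2+kn^{3/2}+k^3).$$
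The prefactor in Theorem \ref{theoA} is at least $e^{-Cn}$.
\end{proof}

\subsection{A change of measure}

In this subsection, either $k$, $P$, $R_0$ are fixed as in Theorem \ref{theoD}, or $k=i+1=o(n^{3/4})$, $P=(|y|^2-1)^2-\frac12$ and $R_0=2$. We set $\Sigma=\Sigma_{P,n}$ and $\tau=k/\sqrt n$.

\begin{Proposition}\label{tilt}
Let $\mu$ be a probability measure with bounded density and compact support in $]0,+\infty[$. Let $\theta$ be a positive continuous function on this support, and $m=\int\theta(x)x^{-1}d\mu$. Assume either that $\tau$ is bounded and $\rho=1$, or that $\tau\to\infty$, $\rho=\tau^{-1/2}$ and $\theta=1$. Then, as $n\to\infty$,
$$-\frac{\log\nu_\Sigma}{n^2}\leq I(\mu_\rho)+\frac{\tau^2}4\Big(\int(\theta-1-\log\theta)\,d\mu+\rho^2m^2\Big)+o(\rho^{-2}),$$
where $\mu_\rho$ is the image of $\mu$ under $x\mapsto x/\rho$.
\end{Proposition}

\begin{proof}
Fix $\eta\in\,]0,1[$, and then a small $r>0$ independent of $n$. Set $n'=n-k$ and split $\R^n=\R^k\times\R^{n'}$. We define a new law $\Qq$ for $F$ by the following changes.
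\begin{enumerate}
\item $F_{0,2}(z)=\frac{\sqrt n}{2\rho}\langle Sz,z\rangle$, where $S$ has independent eigenvalues $x_1,\dots,x_{n'}$ of law $\mu$ and an independent Haar distributed eigenbasis.
\item $F_{2,1}(y,z)=\langle T(y),z\rangle$. Given $S$, the coefficients of the quadratic map $T$ in this eigenbasis are independent centered Gaussian variables, with variance $\theta(x_l)$ for the $l$-th coordinate.
\item The coefficients of $F_{0,1}$ and $F_{1,1}$ have variance $n^{-4}$.
\item The polynomial $G(y)=\rho\sqrt n\big(\frac m4|y|^4+\eta r^4P(y/r)\big)$ is added.
\end{enumerate}
The relative entropy of $\Qq$ with respect to $\Pp$ is the sum of four terms. By (\ref{GOE}) and $k=o(n)$, the first is $n^2(I(\mu_\rho)+o(\rho^{-2}))$. The second is $\frac14n'k(k+1)\int(\theta-1-\log\theta)d\mu$, and the third is $O(kn\log n)$. The fourth is $\frac12\|G\|^2=\frac14\rho^2nk^2(m+4\eta)^2+O(kn)$. After division by $n^2$, the total is the bound of the statement with $m+4\eta$ in place of $m$, and it is $O(\rho^{-2})$.

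For every event $\mathcal A$, we have the entropy inequality
$$-\log\Pp(\mathcal A)\leq\big(\mathrm{Ent}(\Qq|\Pp)+\log2\big)/\Qq(\mathcal A).$$
By Proposition \ref{transfer} it is thus enough to show that, for small $r$ and large $n$, the event defining $p_\Sigma(1)$ has $\Qq$-probability at least $1-\eta$, and then to let $\eta\to0$.

Set $\Gamma(y)=S^{-1/2}T(y)/\sqrt n$. Completing the square, we get under $\Qq$
\begin{equation}\label{square}
\frac{F(ry,r^2\rho z)}{r^4\rho\sqrt n}=\eta P(y)+\frac12\big|S^{1/2}z+\Gamma(y)\big|^2+e_1(y)+e_2(y,z),
\end{equation}
where
$$e_1=\frac m4|y|^4-\frac12|\Gamma(y)|^2,\qquad e_2=\sum_{(p,q)\neq(0,2),(2,1)}\frac{r^{p+2q-4}\rho^{q-1}}{\sqrt n}F_{p,q}(y,z).$$
Here the $F_{p,0}$ are taken before the addition of $G$.

For a unit vector $y$, $|\Gamma(y)|^2=\frac1{2n}\sum_l\theta(x_l)x_l^{-1}g_l^2$, where the $g_l$ are independent standard Gaussian variables, independent of the $x_l$. By Bernstein's inequality, for fixed $\ep>0$, $\Qq(|e_1(y)|>\ep)\leq e^{-c_\ep n}$ for large $n$. The quartic form $e_1$ is $4|e_1|_\infty$-Lipschitz on the unit ball, so $|e_1|_\infty$ is at most twice the maximum of $|e_1|$ on a $\frac18$-net of the sphere. There is such a net with at most $17^k=e^{o(n)}$ points. Hence $|e_1|_\infty\to0$ in probability.

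In particular $|\Gamma(y)|^2\leq m|y|^4$ for all $y$, with probability tending to one. Set $\zeta=S^{1/2}z+\Gamma(y)$. The map $(y,\zeta)\mapsto(y,z)$ is a diffeomorphism of $\R^n$. On the event above, this map and its differential are bounded independently of $n$ and $r$ on
$$\Omega=\{|y|<R_0,\ |\zeta|<R_1\},\qquad \tfrac12R_1^2=1+\sup_{|y|\leq R_0}|P|.$$

We estimate the mean $C^1$-norm of $e_2$ on a ball of fixed radius using Lemma \ref{lemsup} and (\ref{bihom}). The terms with $q=0$ live in dimension $k$ and contribute $O(r^{-4}\sqrt{k/(\rho^2n)})$, which tends to zero since $k=o(n^{3/4})$. The terms $(0,1)$ and $(1,1)$ contribute $o(1)$. All the others have $q\geq1$ and $p+2q\geq5$, and keep their original law, so they contribute $O(r)$.

Finally, $\eta P(y)+\frac12|\zeta|^2$ is $\delta$-transversal on $\Omega$ for some $\delta$ independent of $n$ and $r$, and it vanishes along a copy of $\Sigma$. For small $r$ and large $n$, Markov's inequality shows that (\ref{square}) has an isotopic vanishing locus in $\Omega$ with probability at least $1-\eta$. In the original coordinates this locus lies in $B(1)$ when $r$ is small.
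\end{proof}

\begin{Corollary}\label{lowC}
If $\tau\to\tau_0\in[0,+\infty[$, then $-\log\nu_\Sigma\leq(J(\tau_0)+o(1))n^2$. If $\tau\to\infty$, then $-\log\nu_\Sigma\leq(\frac12+o(1))\tau n^2$.
\end{Corollary}

\begin{proof}
If $\tau\to\infty$, take $\mu$ uniform on $[1,1+\ep]$. Then $m\leq1$ and $I(\mu_\rho)\leq\frac14(1+\ep)^2\tau+o(\tau)$, and we let $\ep\to0$.

In the other case, the infimum defining $J(\tau_0)$ may be restricted to the measures of Proposition \ref{tilt}. Indeed, we first condition a measure on a long interval $[0,x_0]$, which changes the functional arbitrarily little. We then convolve it with the uniform law on $[\ep,2\ep]$. This does not increase $\varphi$ and changes the second moment by $O(\ep)$. It does not decrease $\iint\log|x-x'|$, which is concave and translation invariant.

For such a measure $\mu$, the supremum defining $\varphi(\mu)$ is attained where $\int(x+a)^{-1}d\mu=a/2$. Take $\theta(x)=x/(x+a)$. Then $m=a/2$ and
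$$\int(\theta-1-\log\theta)\,d\mu+m^2=-\frac{a^2}2+\int\log\Big(1+\frac ax\Big)d\mu+\frac{a^2}4=\varphi(\mu).$$
The result follows from Proposition \ref{tilt}.
\end{proof}

\section{Upper estimates}\label{secUp}

We place a critical point at the origin and estimate the probability that its nodal domain is bounded. We first exclude very large domains. We then use the Hessian at mutually orthogonal points, which gives the term $i^3$, and the values of $F$ along parabolas, which give the term $in^{3/2}$. From \S\ref{paraLarge} on, $n$ is assumed to be large.

\subsection{Critical points in bounded nodal domains}

Let $\Pp^0$ be the law of $F-F_1$, that is of $F$ conditioned on $\nabla F(0)=0$. Under $\Pp^0$, zero is still almost surely a regular value of $F$, because $(F,\nabla F)(x)$ is non-degenerate for $x\neq0$. Let $D$ be the component of $\{F<0\}$ containing the origin, with $D=\emptyset$ if $F(0)\geq0$. Let $\ind H$ be the number of negative eigenvalues of $H$. We set
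$$\D_i=\{\ind H\geq i,\ D\text{ is non-empty and bounded}\}.$$

\begin{Lemma}\label{KR}
For $n\geq3$, $\kappa_i\leq(Cn)^n\,\Pp^0(\D_i)^{1-1/n}$.
\end{Lemma}

\begin{proof}
We have $\Hess f(0)=H-F(0)\mathrm{Id}$. If $F(0)<0$ and this matrix has index at least $i$, then so does $H$. The Kac--Rice formula with weights (\cite{AW}, Theorem 6.4, extended to measurable weights by a monotone class argument) gives
$$\kappa_i\leq(2\pi)^{-n/2}E^0\big(|\det(H-F(0)\mathrm{Id})|\,1_{\D_i}\big).$$
We apply H\"older's inequality with exponent $n$, and use $E\|H-F(0)\mathrm{Id}\|_{op}^{n^2}\leq(Cn)^{n^2}$.
\end{proof}

\subsection{Large domains}\label{paraLarge}

\begin{Lemma}\label{large}
$\Pp^0\big(D\text{ is bounded and }D\not\subset B(n^4)\big)\leq e^{-n^4}$.
\end{Lemma}

\begin{proof}
We use a Peierls argument. Set $j(x)=(\nabla f(x),\Hess f(x)+f(x)\mathrm{Id})$, and equip the pairs $(g,A)$ with the norm $(|g|^2+\frac12\|A\|_{HS}^2)^{1/2}$. Under $\Pp$, $j(x)$ is a standard Gaussian vector, by stationarity. Call $(g,A)$ \emph{bad} if $A\geq-|g|/n$ on some hyperplane. Suppose that an open ball of radius $n$, disjoint from $D$, touches $\overline D$ at $x$. Then $f(x)=0$ and, as $x$ is a regular point, $f\geq0$ on this ball near $x$. The second order condition on the boundary sphere shows that $j(x)$ is bad.

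Assume that $D$ is bounded, with $r=\max_{\overline D}|x|\geq n^4$, and set $\ell=\lfloor r/6n\rfloor$. The closed $n$-neighbourhood of $\overline D$ is compact and connected. By unicoherence of the sphere, the boundary $\Gamma$ of the unbounded component of its complement is connected. It contains a point $y_1$ of norm $r+n$ and meets the opposite ray. We can therefore choose successively $y_2,\dots,y_\ell\in\Gamma$, each at distance exactly $3n$ from the set of the previous ones. Choose $x_a\in\overline D$ with $|x_a-y_a|=n$. The jets $j(x_a)$ are bad. The points $x_a$ are at least $n$ apart, have norms in $[r/2,r]$, and form a tree with edges of length at most $5n$.

Round these points to the lattice $n^{-4}\mathbb Z^n$. A tree with $\ell$ vertices can be traversed in $2\ell$ steps, so for given $\ell$ there are at most $\exp(C\ell n\log n)$ possible sets of rounded points. Fix one of them, let $B_1,\dots,B_\ell$ be the closed balls of radius $n^{-3}$ around its points, and set
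$$\Psi=\frac1{\sqrt\ell}\sum_{a=1}^\ell\ \inf_{x\in B_a}\mathrm{dist}\big(j(x),\{\text{bad pairs}\}\big).$$
We have to bound $\Pp^0(\Psi=0)$.

By (\ref{semi}), with probability tending to one, a standard Gaussian pair $(g,A)$ has $|g|\leq2\sqrt n$ and $n/3$ eigenvalues below $-\sqrt n/3$. Such a pair is at distance at least $n/100$ from the bad ones. Indeed, a closer bad pair $(g',A')$ would have $|g'|\leq n$, hence $A'-A\geq\sqrt n/4$ on a subspace of dimension at least $n/4$, so that $\frac12\|A'-A\|^2_{HS}\geq n^2/128$. The mean oscillation of $j$ on $B_a$ is $o(1)$ by Lemma \ref{lemsup} and stationarity. So is the effect of removing $F_1e^{-|x|^2/2}$, since $B_a$ is far from the origin. Hence $E^0\Psi\geq n\sqrt\ell/200$.

The entries of the covariance between $j(x)$ and $j(x')$ are bounded by $C(1+|x-x'|)^4e^{-|x-x'|^2/2}$. Points $x'_a\in B_a$ are at least $n/2$ apart, so at most $(2l+3)^n$ of them lie within distance $(l+1)n/2$ of a given one. Summing over $l\geq1$, we see that the covariance matrix of $(j(x_a'))_a$ under $\Pp$ has norm at most $2$. Thus (G1) applies to $\Psi$ with $s=\sqrt2$, and $\Pp^0(\Psi=0)\leq e^{-cn^2\ell}$. It remains to sum over the sets of lattice points and over $\ell\geq\lfloor n^3/6\rfloor$.
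\end{proof}

\subsection{Orthogonal points of convexity}

We set $s(t)=\sqrt{e^{t^2}-1}$. All statements conditional on $H$ are meant for almost every $H$.

\begin{Proposition}\label{ortho}
Let $n^{3/4}\leq k\leq n$, $1\leq m\leq k/6$ and $K\geq0$. Condition on $H$, and assume that $H\leq s(K)\sqrt k/8$ on some subspace $W$ of dimension $k$. Then, outside an event of $\Pp^0$-probability at most $e^{-cmk^2}$, the following holds. If $D\subset B(n^4)$, there is a linear subspace $V$ of codimension less than $m$ such that $D\cap V\subset\{|x|\leq K\}$.
\end{Proposition}

\begin{proof}
Assume that $D\subset B(n^4)$ and that there is no such $V$. Set $V_0=\R^n$. For $1\leq a\leq m$, let $x_a$ be a point of maximal norm in the closure of $D\cap V_{a-1}$, and let $V_a=V_{a-1}\cap x_a^\perp$. The points $x_a$ are mutually orthogonal, $K<|x_a|\leq n^4$ and $F(x_a)=0$. Near $x_a$, the set $\{F<0\}$ coincides with $D$. By maximality, $F(x_a+v)\geq0$ for small $v\in V_a$. Hence
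\begin{equation}\label{convex}
\Hess F(x_a)\geq0\ \text{ on }V_m,\qquad 1\leq a\leq m.
\end{equation}

For $x\neq0$, let $\Pi_x$ be the orthogonal projection on $x^\perp$ and
$$A_F(x)=\Pi_x\big(\Hess F(x)-\Hess F(0)\big)\Pi_x/s(|x|).$$
It depends only on $\sum_{p\geq3}F_p$, which is independent of $H$. Choose an orthonormal basis with $x_a=t_ae_a$. If $G$ has coefficients $g_\alpha$ and $j,l\neq a$, then
$$\partial_j\partial_lG(t_ae_a)-\partial_j\partial_lG(0)=\sqrt{1+\delta_{jl}}\ \sum_{p\geq1}g_{pe_a+e_j+e_l}\,\frac{t_a^p}{\sqrt{p!}}.$$
This formula has two consequences. First, for fixed $x$, $A_F(x)$ is a GOE matrix on $x^\perp$. Second, the multi-indices $pe_a+e_j+e_l$ with $p\geq1$ and $a\leq m<j\leq l$ are distinct, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{Bessel}
\sum_{a=1}^m\big\|A_G(x_a)_{|V_m}\big\|^2_{HS}\leq2\|G\|^2.
\end{equation}

Let $\mathcal T$ be the set of those $F$ such that for all $0<|x|\leq n^4$, the quadratic form $A_F(x)_{|W}$ has at least $k/3$ eigenvalues below $-\sqrt k/4$. We claim that $\Pp(\mathcal T)\geq\frac12$.

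By Lemma \ref{lemsup}, stationarity and a covering by $e^{Cn\log n}$ unit balls, with probability tending to one $\sum2^p|F_p|_\infty\leq n$ and the derivatives of $f$ of order at most three are bounded by $n$ on $B(n^4)$. For a unit vector $u$, we have
\begin{align*}
A_F(tu)&=\frac t{s(t)}\sum_{p\geq3}t^{p-3}\,\Pi_u\Hess F_p(u)\,\Pi_u\\
&=\frac1{s(t)}\,\Pi_u\big(e^{t^2/2}(\Hess f+f\,\mathrm{Id})(tu)-\Hess F(0)\big)\Pi_u.
\end{align*}
We use the first expression for $t\leq1$ and the second for $t\geq1$. On the above event, they show that $(t,u)\mapsto A_F(tu)$ is $n^6$-Lipschitz on $]0,n^4]\times S^{n-1}$ for the operator norm. An $n^{-7}$-net of this set has $e^{Cn\log n}$ points. At each of them we apply (\ref{semi}) on $W\cap u^\perp$. Since $k^2\geq n^{3/2}$, the claim follows.

Suppose now that $\sum_{p\geq3}F_p=F'+G$ with $F'\in\mathcal T$. For each $a$, we have $A_{F'}(x_a)\leq-\sqrt k/4$ on a subspace of $W\cap V_m$ of dimension at least $k/6$. On this subspace $H/s(|x_a|)\leq\sqrt k/8$, so (\ref{convex}) forces $A_G(x_a)\geq\sqrt k/8$. By (\ref{Bessel}), $\|G\|^2\geq mk^2/768$. The result follows from (G2), applied to $\sum_{p\geq3}F_p$.
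\end{proof}

\begin{Corollary}\label{cubic}
For $n^{3/4}\leq i\leq n$, $\Pp^0(\D_i)\leq e^{-ci^3}$.
\end{Corollary}

\begin{proof}
Apply Proposition \ref{ortho} with $k=i$, $m=\lfloor i/6\rfloor$, $K=0$, and $W$ a subspace on which $H$ is negative. If $D$ is non-empty, it is a neighbourhood of $0$, so no subspace $V$ has the stated property. Lemma \ref{large} takes care of the domains not contained in $B(n^4)$.
\end{proof}

\subsection{Escape along parabolas}

In this subsection $i\leq n^{3/4}$, and $\tau=i/\sqrt n$ is bounded from below by a positive constant. We set
$$M=in^{3/2}=\tau n^2,\qquad b=\sqrt{n\tau},\qquad\gamma=1/100.$$
A probability is called \emph{negligible} if it is at most $e^{-\omega_nM}$ with $\omega_n\to+\infty$.

\begin{Proposition}\label{parab}
Fix $\ep,a_0>0$. Uniformly in $0\leq a\leq a_0/\sqrt\tau$ and in the matrices $H$ with $\ind H\geq i$ and $\tr H^2\leq M\log n$, the probability $\Pp^0(\emptyset\neq D\subset B(n^4)\mid H)$ is at most
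$$\exp\Big(-\frac{\tau^2n^2}4\Big[\int\log\Big(1+\frac a{\max(x,\ep\sqrt\tau)}\Big)d\mu_H(x)-\frac{a^2}4\Big]+o(M)\Big),$$
up to a negligible term.
\end{Proposition}

\begin{proof}
We condition on $H$ throughout. Let $Y$ be spanned by $i$ eigenvectors of $H$ with negative eigenvalues, and let $Z=Y^\perp$. We decompose $F=\sum F_{p,q}$ along $Y\oplus Z$. Then $F_{1,0}$, $F_{0,1}$ and $F_{1,1}$ vanish, and $F_{2,0}\leq0$. Let $S$ be obtained from $H_{|Z}$ by replacing each eigenvalue $\lambda$ with $\max(\lambda,\ep b)$, so that $F_{0,2}(z)\leq\frac12\langle Sz,z\rangle$.

\medskip
\emph{Step 1: an inequality along parabolas.} Define $K$ by $s(K)^2=\tau n^\gamma$, so that $1\leq K^2\leq\log n$. At least half of the eigenvalues of $H$ are at most $b\sqrt{2\log n}$, which is less than $s(K)\sqrt{n/2}/8$. We apply Proposition \ref{ortho} with a subspace of dimension $\lceil n/2\rceil$ and $m=\lceil n^{1/3}\rceil$. Since $M\leq n^{9/4}$, its exceptional event is negligible. We may thus assume that $F(0)<0$ and that $D\cap V\subset\{|x|\leq K\}$ for some $V$ of codimension less than $m$.

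For a unit vector $v\in Y$ and for $w\in Z$, set
\begin{align*}
\Theta(v,w)&=\sup_{t\,:\ |tv+t^2w|\leq K}\Big|\sum_{p+2q\geq5}t^{p+2q-4}F_{p,q}(v,w)\Big|,\\
\Phi(v,w)&=F_{4,0}(v)+F_{2,1}(v,w)+\tfrac12\langle Sw,w\rangle+\Theta(v,w).
\end{align*}
Whenever $|tv+t^2w|\leq K$, we have $F(tv+t^2w)\leq t^3F_{3,0}(v)+t^4\Phi(v,w)$. Assume that $v,w\in V$, and follow the half of the parabola $tv+t^2w$ on which $t^3F_{3,0}(v)\leq0$. It first leaves $D$ at a point of norm at most $K$, where $F=0$. Therefore
\begin{equation}\label{Phi}
\Phi(v,w)\geq0\quad\text{for all unit }v\in Y\cap V\text{ and all }w\in Z\cap V.
\end{equation}
For later use, note that $|t|\leq K$ and $t^2|w|\leq K$ in the supremum defining $\Theta$, so that
\begin{equation}\label{weights}
|t|^{p+2q-4}|w|^q\leq(1+|w|)^2K^{p+q}\quad\text{when }p+2q\geq4.
\end{equation}

\medskip
\emph{Step 2: reduction to fixed subspaces.} By (G1) and Lemma \ref{lemsup}, outside a negligible event,
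\begin{equation}\label{crude}
\|F_{2,1}\|^2\leq i^2n\log n\quad\text{and}\quad\sum_{p\geq3}(4K)^p|F_p|_\infty\leq n^{40}.
\end{equation}
The linear map $z\mapsto F_{2,1}(\cdot,z)$ has Hilbert--Schmidt norm $\|F_{2,1}\|$. It thus has at most $n^{1-2\gamma}\log n$ singular values larger than $n^\gamma i$. Set $m'=\lceil n^{1-\gamma}\rceil$. We can find a subspace of $Y\cap V$ of codimension $m$ in $Y$, and a subspace of $Z\cap V$ of codimension $m'$ in $Z$ on which this map has norm at most $n^\gamma i$.

Discretizing orthonormal frames of the orthogonal complements, we get a family of $\exp(Cm'n\log n)=e^{o(M)}$ pairs $(Y',Z')$ with these codimensions, which depends only on $H$. Every pair with these codimensions is the image of a member of the family under some $U\in O(Y)\times O(Z)$ with $\|U-\mathrm{Id}\|_{op}\leq n^{-50}$. By (\ref{bihom}), (\ref{weights}) and (\ref{crude}), $|\Phi(Uv,Uw)-\Phi(v,w)|\leq1$ when $|w|\leq n$. Hence one pair $(Y',Z')$ of the family satisfies
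\begin{gather}
\|F_{2,1}\|^2\leq i^2n\log n,\qquad\|F_{2,1}(\cdot,z)\|\leq2n^\gamma i\,|z|\quad\text{for all }z\in Z',\label{ev1}\\
\Phi(v,w)\geq-1\quad\text{for all unit }v\in Y'\text{ and all }w\in Z'\text{ with }|w|\leq n.\label{ev2}
\end{gather}
It is enough to bound the probability of (\ref{ev1}) and (\ref{ev2}) for a fixed pair.

\medskip
\emph{Step 3: averaging over parabolas.} Set $k=i-m$, so that $k\sim i$. Choose an orthonormal basis of $Y'$, and one of $Z'$ which diagonalizes the quadratic form $S_{|Z'}$, with eigenvalues $S_l\geq\ep b$. Let $v$ be uniformly distributed on $\{\pm k^{-1/2}\}^k\subset Y'$, and write $E_v$ for the average over $v$. For $z\in Z'$,
$$F_{2,1}(v,z)=\sum_lz_l\Big(c_l+\sum_{j<j'}\xi_{jj'l}\,v_jv_{j'}\Big),$$
where $c_l$ does not depend on $v$ and the $\xi_{jj'l}$ are independent standard Gaussian variables. Define $w(v)\in Z'$ by
$$w_l(v)=-\frac1{S_l}\sum_{j<j'}\xi_{jj'l}\,v_jv_{j'}.$$
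Under (\ref{ev1}), we have $|w(v)|\leq2n^\gamma i/(\ep b)\leq n$. Moreover $E_vw=0$, and the covariance matrix $\mathcal C$ of $w(v)$ satisfies
\begin{equation}\label{cov}
\|\mathcal C\|_{op}\leq Cn^{2\gamma}/b^2,\qquad\tr\mathcal C\leq Cn\log n/b^2\leq C\log n.
\end{equation}
Averaging (\ref{ev2}) over the pairs $(v,w(v))$ gives
\begin{equation}\label{average}
G-T+\Psi\geq-1,
\end{equation}
where
$$G=E_vF_{4,0}(v),\qquad T=\frac1{2k^2}\sum_l\sum_{j<j'}\frac{\xi_{jj'l}^2}{S_l},\qquad\Psi=E_v\Theta(v,w(v)).$$

\medskip
\emph{Step 4: the remainder.} Set $\Delta=n^{1/2-\gamma}/\sqrt\tau$, so that $\Delta\geq n^{3/8-\gamma}$. We condition on $F_{2,1}$ satisfying (\ref{ev1}), and show that the event $\Psi>\Delta$ is negligible. The terms $F_{p,q}$ occurring in $\Theta$ keep their original law under this conditioning.

We have $\sum_pK^p/\sqrt{p!}\leq CK^2e^{K^2/2}$. Together with (\ref{weights}) and (\ref{cov}), this gives
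$$E\Psi\leq C(\log n)K^4e^{K^2}\leq\tau n^{2\gamma}\leq n^{1/4+2\gamma}\leq\Delta/2.$$

Next, $\Psi$ is a supremum of centered Gaussian variables, indexed by the choices of a time $t(v)$ and a sign for each $v$. So (G1) applies with $s^2$ the supremum of their variances. Let $v'$ be an independent copy of $v$, and set $\alpha=\langle v,v'\rangle$ and $\beta=\langle w(v),w(v')\rangle$. Writing $t=t(v)$ and $t'=t(v')$, each variance is at most
$$E_{v,v'}\sum_{p+2q\geq5}|tt'|^{p+2q-4}\frac{|\alpha|^p|\beta|^q}{p!\,q!}.$$
Every $(p,q)$ in this sum dominates one of $(5,0)$, $(3,1)$, $(1,2)$, $(0,3)$. Also $|tt'\alpha|+(tt')^2|\beta|\leq K^2$, by the Cauchy--Schwarz inequality. Hence
$$s^2\leq K^4e^{K^2}E_{v,v'}\big(|\alpha|^5+|\alpha|^3|\beta|+|\alpha|\beta^2+|\beta|^3\big).$$
Now $E_{v,v'}\alpha^2=1/k$, and $E_{v,v'}\beta^2=\tr\mathcal C^2\leq n^{4\gamma}/i^2$ by (\ref{cov}), since $b^4=ni^2$. Both $\alpha$ and $\beta$ are polynomials of degree at most four in independent signs. By Bonami's inequality \cite{Bon}, their $L^p$-norms are at most $C_p$ times their $L^2$-norms. As $\tau/\sqrt i\leq n^{-1/8}$, we obtain
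$$s^2\leq CK^4e^{K^2}n^{6\gamma}i^{-5/2}\leq n^{8\gamma-1/8}\,i^{-2}.$$
Thus $\Delta^2/s^2\geq Mn^{1/8-10\gamma}=Mn^{1/40}$, and (G1) proves our claim.

\medskip
\emph{Step 5: the main term.} By (\ref{average}), it remains to bound the probability that $G-T\geq-2\Delta$. The variable $G$ is centered Gaussian and independent of $T$, with variance $E_{v,v'}\alpha^4/24\leq1/(8k^2)$. The exponential Markov inequality with parameter $k^2a\sqrt n$ bounds the logarithm of this probability by
$$2k^2a\sqrt n\,\Delta+\frac{k^2a^2n}{16}-\frac{k(k-1)}4\sum_l\log\Big(1+\frac{a\sqrt n}{S_l}\Big).$$
The first term is $O(Mn^{-\gamma})$ and the second is $O(M)$. Each logarithm is at most $a_0/(\ep\tau)$, so each index $l$ contributes $O(M/n)$ to the third term. Since $Z'$ has codimension $i+m'=o(n)$ in $\R^n$, Cauchy's interlacing theorem lets us replace the $S_l$ by the $n$ numbers $\max(\lambda,\ep b)$, where $\lambda$ runs over the eigenvalues of $H$, with an error $o(M)$. We can also replace $k$ and $k-1$ by $i$ with an error $o(M)$. This gives the stated bound, because $i^2n=\tau^2n^2$.
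\end{proof}

\subsection{Proofs of the main theorems}

\begin{Proposition}\label{upC}
Let $0\leq i\leq n^{3/4}$ and $\tau=i/\sqrt n$. If $\tau\to\tau_0\in[0,+\infty[$, then $-\log\Pp^0(\D_i)\geq(J(\tau_0)-o(1))n^2$. If $\tau\to\infty$, then $-\log\Pp^0(\D_i)\geq(\frac12-o(1))\tau n^2$.
\end{Proposition}

\begin{proof}
By Lemma \ref{large} we may restrict to $D\subset B(n^4)$. By Corollary \ref{cubic} we may restrict to $\ind H\leq n^{4/5}$, with an error at most $\exp(-cn^{12/5})$. When $\tau$ is bounded from below, the event $\tr H^2>M\log n$ is negligible as well.

Assume first that $\tau\to\tau_0<\infty$. For $\ep>0$ and large $n$, $\mu_H$ belongs to the closed set $\mathcal M_\ep=\{\mu\mid\mu(]-\infty,0[)\leq\ep\}$. Set
$$\varphi_\ep(\mu)=\max_{0\leq a\leq2}\Big\{\int\log\Big(1+\frac a{\max(x,\ep)}\Big)d\mu-\frac{a^2}4\Big\}.$$
This function is bounded and lower semicontinuous. Given $H$, the probability of the remaining event is at most $\exp(-\frac14\tau_0^2n^2\varphi_\ep(\mu_H)+o(n^2))$. This is trivial if $\tau_0=0$. Otherwise it follows from Proposition \ref{parab}, applied with $\ep/(2\sqrt{\tau_0})$ and the best $a$. The large deviation principle and Varadhan's upper bound give
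$$\liminf_{n\to\infty}-\frac{\log\Pp^0(\D_i)}{n^2}\geq\inf_{\mathcal M_\ep}\Big(I+\frac{\tau_0^2}4\varphi_\ep\Big).$$
As $\ep\to0$, the minimizers stay in a compact sublevel set of $I$, and their limit points are carried by $[0,+\infty[$. On such measures $\varphi_\ep$ increases to $\varphi$. Indeed, the expression defining $\varphi$ has derivative at most $1/a-a/2$, so the restriction $a\leq2$ is harmless. By lower semicontinuity, the limit of the right-hand side is at least $J(\tau_0)$.

Assume now that $\tau\to\infty$. We apply Proposition \ref{parab} with $\ep=\frac12$ and $a=2/\sqrt\tau$. For every real $u$, we have $\frac14u^2+\frac1{2\max(u,1/2)}\geq\frac34$. With $x=u\sqrt\tau$ and $\log(1+t)\geq t-t^2/2$, this gives
$$\frac{\tau^2}4\Big[\log\Big(1+\frac a{\max(x,\sqrt\tau/2)}\Big)-\frac{a^2}4\Big]\geq\frac\tau{2\max(u,1/2)}-2-\frac\tau4\geq\frac\tau2-\frac{x^2}4-2.$$
Up to a negligible term, the conditional probability is therefore at most $\exp(-\frac12M+\frac14\tr H^2+o(M))$. Being at most one, it is also bounded by the power $1-\eta$ of this quantity, for any $\eta\in\,]0,1[$. Finally,
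$$E\exp\big(\tfrac{1-\eta}4\tr H^2\big)=\eta^{-n(n+1)/4}=e^{o(M)},$$
and we let $\eta\to0$.
\end{proof}

By Proposition \ref{transfer} and Lemma \ref{KR}, for $n\geq3$ and $0\leq i\leq(n-1)/2$,
\begin{equation}\label{final}
\B_{i,n}\leq(Cn)^n\,\Pp^0(\D_i)^{1-1/n}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{theoB}]
The first inequality is Corollary \ref{lowB}, and the second holds because $b_i(\Sigma_{i,n})\geq1$. For the last one, we claim that $-\log\Pp^0(\D_i)\geq c(n^2+in^{3/2}+i^3)$ for all large $n$ and all $i$. When $i\geq n^{3/4}$, the term $i^3$ is the largest and this is Corollary \ref{cubic}. When $i\leq n^{3/4}$, the sum is at most $(1+2\tau)n^2$. If the claim failed in this range, the ratio of $-\log\Pp^0(\D_i)$ to $(1+2\tau)n^2$ would tend to zero along a sequence for which $\tau$ converges in $[0,+\infty]$. This contradicts Proposition \ref{upC}, since $J\geq\frac14\log3$. We conclude by (\ref{final}), the bounded values of $n$ being absorbed in $C$.
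\end{proof}

\begin{proof}[Proof of Theorem \ref{theoC}]
We have $\nu_{\Sigma_{i,n}}\leq\B_{i,n}$. Corollary \ref{lowC} bounds the left-hand side from below, while Proposition \ref{upC} and (\ref{final}) bound the right-hand side from above. The rates agree in the three cases, and $J(0)=\frac14\log3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoD}]
The lower bound is Corollary \ref{lowC} with $\tau_0=0$. The upper bound follows from $\nu_{\Sigma_{P,n}}\leq\B_{0,n}$, from (\ref{final}) and from Proposition \ref{upC} with $i=0$.
\end{proof}

\end{document}
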